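\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\def\Om{\Omega}
\def\pa{\partial}
\def\eps{\varepsilon}
\let\ls=\lesssim
\let\gs=\gtrsim
\let\es=\approx
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\be}{{\boldsymbol e}}
\newcommand{\bc}{{\boldsymbol c}}
\newcommand{\bz}{\mathbf z}
\newcommand{\III}{|\!|\!|}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newenvironment{pf}{\noindent\textit{Proof: }}{\hfill$\diamond$\medbreak}

\begin{document}

\centerline{\Large\bf The Singular Complement Method for the Poisson}
\medskip
\centerline{\Large\bf and Maxwell problems in arbitrary polyhedra}
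\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In three dimensions, the analysis of the Singular Complement Method has relied on a symmetry of the domain, prismatic or axial. We construct and analyse the method in every Lipschitz polyhedron, for the Poisson problem and for the static and time-harmonic Maxwell equations. Continuous Lagrange elements of any degree $m$, on an unrefined mesh of size $h$, are completed with $O(N)$ localised edge and vertex singular functions. The energy error is $O(h^m+N^{-m})$ for data in $H^{m-1}$, with no logarithmic factor and no condition on the singular exponents. Thus $O(h^{-1})$ singular functions restore the optimal order. We prove that no complement of smaller size can do so if there is a reentrant edge. For $m=1$, the complement can be chosen so that explicit time steps of order $h$ remain stable. For the Dirichlet problem, a complement of the same size exists in curved domains with variable coefficients.
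\end{abstract}

\section{Introduction}

The {\em Singular Complement Method} (SCM) adds singular functions to a space of continuous finite elements, in order to compute on non-convex domains without refining the mesh. It is due to Assous, Ciarlet and their collaborators \cite{ACS98,ACS00}, who designed it for the 2D Maxwell equations. Ciarlet, Jung, Kaddouri, Labrunie and Zou \cite{I,II} combined it with a Fourier expansion to solve the Poisson problem in prismatic and axisymmetric domains. With $N$ modes, they obtain the error $O(h+N^{-1})$ when the datum has two derivatives in the direction of the expansion. Maxwell's equations were treated in the same two geometries in \cite{CGZ04,CL11,AR23}.

\medbreak

Other techniques are available in general polyhedra. For the Poisson problem, anisotropic graded meshes give the optimal order \cite{AN98,BNZ07,ALW14}, but their small elements penalise explicit time stepping. Peterseim and Schedensack \cite{PS17} remove this restriction at first order, by correcting the coarse basis functions on an auxiliary refined mesh. For Maxwell's equations, continuous elements can be made convergent by weighted regularisation \cite{CD02} or by other devices \cite{BG11,BGGN,LLX25}. On a quasi-uniform mesh, however, the order of these methods is limited by the low regularity of the field.

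\medbreak

The obstacle to a general 3D SCM is that the space of singularities has infinite dimension. The coefficient of an edge singularity is a function, which has to be approximated \cite{BW86} or expanded in Fourier series \cite{LN99}. This function is rough, and it interacts with the singularities of the vertices. We prove the following results.
\begin{itemize}
\item In every Lipschitz polyhedron and for every $m\ge1$, there is a complement $S_N$ of dimension $O(N)$, made of cut-off classical singular functions and independent of the mesh and of the data. With it, the energy error is at most $C(h^m+N^{-m})\|f\|_{H^{m-1}}$, for both the Poisson and the Maxwell problems (Theorem~\ref{th:scm}).
\item If there is a reentrant edge, {\em any} complement which gives the order $h^m$ has dimension at least $c/h$ (Theorem~\ref{th:lower}).
\item For $m=1$, a subspace of $S_N$ keeps the optimal order together with the inverse inequality of the unrefined mesh (Theorem~\ref{th:cfl}).
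\item For the Dirichlet problem, a complement of dimension $O(N)$ with the same accuracy exists for curved edges of variable opening, conical points and variable coefficients (Theorem~\ref{th:curved}).
\end{itemize}
We know of no earlier optimal-order SCM for Maxwell's equations in general polyhedra, and of no earlier determination of the minimal size of a complement in 3D.

The proof never extracts an edge coefficient. We measure the distance from the solution to a fixed finite-dimensional space on each dyadic ball centred on an edge or a vertex, and show that these distances, suitably scaled, are square summable. This replaces the classical expansions \cite{Ko67,Da88,Gr92,CD00}, which exclude exceptional exponents. The iteration over scales goes back to Campanato \cite{Ca65}; see \cite{EL26} for related decay estimates in polyhedral cones. The square sum is modelled on Dorronsoro's description of Sobolev spaces \cite{Do85}. The local pieces are glued as in the partition of unity method \cite{MB96}, and in curved domains we use the local spaces of Babu\v ska and Lipton \cite{BL11}.

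\medbreak

Section~2 sets up the two problems and the dyadic geometry. Section~3 proves the regular-singular decomposition. Section~4 defines the discrete method and gives its error and stability estimates. Section~5 contains the lower bounds.

\section{Poisson and Maxwell problems in polyhedral domains}

\subsection{Geometric setting and notations}
Let $\Om\subset\R^3$ be a bounded connected Lipschitz polyhedron, $\Sigma$ the union of its closed edges, and $r=\dist(\cdot,\Sigma)$. A {\em stratum} $\sigma$ is a vertex $\bc$ or an open edge $\be$. We denote by $K_\sigma$ the infinite cone or wedge which coincides with $\Om$ near $\sigma$.

An open ball $B$ has centre $x_B$ and radius $\ell_B$, and $tB$ is the concentric ball of radius $t\ell_B$. We call $B$ {\em adapted} if $x_B$ lies on a stratum $\sigma=\sigma(B)$ and $\Om\cap2B=K_\sigma\cap2B$. Two adapted balls of the same stratum are mapped to each other by a translation and a dilation preserving $K_\sigma$. The words ``by scaling'' refer to this map.

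We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\Om)$, and $\|\cdot\|_B$ for the norm of $L^2(\Om\cap B)$. Two problems are treated together:
\begin{itemize}
\item[(P)] $V=H^1_0(\Om)$ and $Dv=\nabla v$;
\item[(M)] $V=H_0(\curl;\Om)\cap H(\dv;\Om)$ and $Dv=(\curl v,\dv v)$, with $\pa\Om$ connected.
\end{itemize}
In both cases $\|Dv\|$ is a Hilbert norm on $V$, and $V$ is continuously embedded in $H^{1/2}(\Om)$; for (M) see \cite{Co90,ABDG98}. Hence $V$ is embedded in $L^3(\Om)$, and compactly in $L^2(\Om)$. Let $A$ be the self-adjoint operator of the form $(Du,Dv)$. It acts as $-\Delta$. Given $\kappa\in\R$ and $f\in L^2(\Om)$, the problem $Au-\kappa u=f$ reads: {\em Find $u\in V$ such that}
\begin{equation}\label{pb}
(Du,Dv)-\kappa\,(u,v)=(f,v)\qquad\forall v\in V.
\end{equation}
It is well posed if $\kappa$ is not an eigenvalue of $A$. In case (M), if moreover $\dv f=0$, its solution is the electric field in a perfectly conducting cavity \cite{CD00}:
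$$\curl\curl u-\kappa u=f,\quad \dv u=0\ \mbox{ in }\Om,\qquad u\times n=0\ \mbox{ on }\pa\Om.$$

\paragraph{Other notations.} The constants in $\ls$, $\gs$ and $\es$ may depend on $\Om$, on $\kappa$, on the orders of regularity and on the regularity constants of the meshes. They never depend on $h$, $N$, the ball or the data. For $0<\delta<1$ we set
$$\Om_\delta=\{x\in\Om: r>\delta\},\qquad B_\delta=\{x\in\Om\cap(1-\delta)B: r>\delta\ell_B\},$$
$$[g]_B=\ell_B^{-1/2}\|g\|_{L^{3/2}(\Om\cap B)}\ls\|g\|_B,\qquad
\III g\III_{k,B,\delta}^2=\sum_{i=0}^k\ell_B^{2i}\,|g|^2_{H^i(B_\delta)}.$$

\subsection{Local problems}
We say that {\em $Aw=g$ in $B$} if $w\in L^2(\Om\cap B)$, $\chi w\in V$ for all $\chi\in C_c^\infty(B)$, and $(Dw,Dv)=(g,v)$ for all $v\in V$ with compact support in $B$. This includes the boundary conditions on $\pa\Om\cap B$. By scaling, the notion makes sense in $K_\sigma$ for every ball centred on $\sigma$, hence in the whole of $K_\sigma$.

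\begin{lemma}\label{lem:loc}
Let $B$ be an adapted ball of radius $\ell$, and $g\in L^2(\Om\cap B)$.
\begin{itemize}
\item[(i)] There is $y$, linear in $g$, such that $Ay=g$ in $B$ and $\|y\|_B\ls\ell^2[g]_B$.
\item[(ii)] If $Aw=g$ in $B$, $\chi\in C_c^\infty(B)$ and $|\chi|+\ell|\nabla\chi|\le L$, then
$$\|D(\chi w)\|\ls L\,\ell^{-1}\left(\|w\|_B+\ell^2[g]_B\right).$$
\item[(iii)] If $Aw=g$ in $B$ and $k\ge0$, then
$$\III w\III_{k+2,B,\delta}\le C_{k,\delta}\left(\|w\|_B+\ell^2\III g\III_{k,B,\delta/2}\right).$$
Likewise, $\|w\|_{H^{k+2}(\Om_\delta)}\le C_{k,\delta}(\|w\|+\|Aw\|_{H^k(\Om_{\delta/2})})$ for $w$ in the domain of $A$.
\end{itemize}
\end{lemma}
\begin{pf}
Let $V_B$ be the closure of the set of $v\in V$ with compact support in $B$. Scaling the embedding $V\subset L^3$ gives
\begin{equation}\label{sob}
\ell^{-1/2}\|v\|\ls\|v\|_{L^3}\ls\ell^{1/2}\|Dv\|\qquad\forall v\in V_B.
\end{equation}
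So $|(g,v)|\ls\ell\,[g]_B\|Dv\|$ on $V_B$, and the Lax--Milgram lemma in $V_B$ yields (i).

Write $D(\chi w)=\chi Dw+C_\chi w$, where $|C_\chi w|=|\nabla\chi|\,|w|$. Then
$$(g,\chi^2w)=(Dw,D(\chi^2w))=\|D(\chi w)\|^2-\|C_\chi w\|^2,$$
and (ii) follows from (\ref{sob}) applied to $\chi w$.

Finally, (iii) is the local regularity estimate for $-\Delta$ away from $\Sigma$. Near a face it reduces to the interior estimate by reflection. The reflection is odd for (P). For (M), it is odd for the tangential components and even for the normal one.
\end{pf}

\subsection{Dyadic balls and partition of unity}\label{sec:balls}
We define a family $\cB$ of adapted balls, arranged in trees.

Fix $R$ such that the balls $B(\bc,R)$ are adapted and disjoint. The {\em tree of the vertex $\bc$} is the chain $B(\bc,2^{-j}R)$, $j\ge0$, in which each ball is the parent of the next.

To a dyadic subinterval $I$ of an edge $\be$, associate the ball $B_I$ with the same centre and with radius $|I|$. Call $I$ {\em admissible} if $|I|\le\theta\,\dist(I,\pa\be)$, where $\theta>0$ is fixed so small that $B_I$ is then adapted. The maximal admissible intervals tile $\be$ and satisfy $|I|\es\dist(I,\pa\be)$. Each of them is the top of an {\em edge tree}, formed by the balls of all its dyadic subintervals, with the dyadic parent relation.

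The parent of the top of an edge tree is the smallest vertex ball containing it, if there is one. The tree is then said to be {\em attached} to that vertex. We denote the parent of $B$ by $B^+$, and call {\em root} a ball without a parent. The family $\cB$ has three properties.
\begin{itemize}
\item[(F1)] $B\subset B^+$ and $\ell_{B^+}\es\ell_B$. The number of children of a ball is bounded, and there are finitely many roots.
\item[(F2)] For each $t>0$, the balls with $t\le\ell_B<2t$ have bounded overlap, and their number is $\ls1/t$.
\item[(F3)] There are $t_0>0$ and $C_0>1$ such that, for $t\le t_0$, the sets $\frac23\overline B$ with $t\le\ell_B<C_0t$ cover $\{r\le t/6\}$.
\end{itemize}
The first two are clear from the construction. For (F3), it suffices to place each $x\in\Sigma$ in one of the sets $\frac12\overline B$. If $x$ is within $(2+2/\theta)t$ of a vertex, take a vertex ball. Otherwise, a dyadic interval containing $x$ with length in $[t,2t)$ is admissible.

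\medbreak

Let $N\ge1/t_0$ and $\cB_N=\{B\in\cB:\ell_B\ge1/N\}$. By (F2), this set has $\ls N$ elements. Call $B\in\cB_N$ {\em terminal} if $\ell_B<C_0/N$. Let $\eta_B$ be the scaled copy of a fixed smooth cut-off function, with $0\le\eta_B\le1$, equal to $1$ on $\frac23\overline B$ and supported in $\frac34B$. Order $\cB_N$ by increasing radius, breaking ties arbitrarily, and set
$$\chi_B=\eta_B\prod_{B'\ \mathrm{before}\ B}(1-\eta_{B'}),\qquad\chi_0=\prod_{B\in\cB_N}(1-\eta_B).$$

\begin{lemma}\label{lem:pu}
The functions $\chi_0$ and $\chi_B$, $B\in\cB_N$, sum to one and their supports have bounded overlap. They satisfy $|\nabla^i\chi_0|\le C_i$ and $|\nabla^i\chi_B|\le C_i\ell_B^{-i}$. There is $\delta_0\in(0,\frac14)$ such that $\chi_0=0$ on $\{r\le2\delta_0\}$, and $\chi_B=0$ on $\{r\le2\delta_0\ell_B\}$ if $B$ is not terminal. All constants are independent of $N$.
\end{lemma}
\begin{pf}
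The sum telescopes. If $B$ is not terminal, apply (F3) with $t=\min(t_0,\ell_B/C_0)\ge1/N$. The covering balls belong to $\cB_N$ and come before $B$, so $\chi_B=0$ on $\{r\le t/6\}$. For $\chi_0$, take $t=t_0$.

It follows that $\ell_B\es\max(r,1/N)$ on the support of any $\chi_B$. With (F2), this gives the bounded overlap. At a point of that support, a ball $B'$ which comes before $B$ and contains the point satisfies $\max(r,1/N)\le\ell_{B'}\le\ell_B$. So only a bounded number of factors of $\chi_B$ are non-constant there, all of scale $\es\ell_B$. This bounds the derivatives, and the same argument applies to $\chi_0$.
\end{pf}

\section{Regular-singular decompositions in $\Om$: theoretical study}

\subsection{Singular functions in wedges and cones}
Fix a stratum $\sigma$, put the origin on it, and let $U_t$ be the ball $B(0,t)$. In this subsection, norms are taken over $K_\sigma\cap U_t$. A function $w$ on $K_\sigma$ has {\em degree $\le\mu$} if $\|w\|_{U_t}=O(t^{\mu+3/2+\gamma})$ as $t\to\infty$, for every $\gamma>0$.

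\begin{lemma}\label{lem:cone}
Let $\cQ$ be a finite-dimensional, dilation-invariant space of functions of degree $\le\mu-2$. Let $\cP$ be the space of functions $p$ of degree $\le\mu$ such that $Ap\in\cQ$ in $K_\sigma$. Then $\cP$ has finite dimension and $A\cP=\cQ$. Moreover, there are $C,\eps>0$ with the following property. If $Aw=0$ in $U_1$, there is $p\in\cP$ such that $Ap=0$ and
\begin{equation}\label{decay}
\|w-p\|_{U_t}\le C\,t^{\mu+3/2+\eps}\,\|w\|_{U_1},\qquad0<t\le1.
\end{equation}
\end{lemma}
\begin{pf}
The subspaces $\{q\in\cQ: q=0\mbox{ on }U_t\}$ are nested and have the same dimension. So they coincide, and are reduced to zero. We may thus identify $\cQ$ with its restriction to $U_1$. We complexify all spaces and set $Tw(x)=w(x/2)$. By the degree condition, the eigenvalues of $T/4$ on $\cQ$ have modulus $\ge2^{-\mu}$.

Let $H=\{w: Aw\in\cQ\mbox{ in }U_1\}$, with the norm $\|w\|_{U_1}+\|Aw\|_{U_1}$. There holds $AT=\frac14TA$. By Lemma~\ref{lem:loc}(ii) and the compactness of $V\subset L^2$, the space $H$ is complete and $T$ is compact on it. Split $H=H_1\oplus H_2$ into the spectral subspaces of $T$ associated with $\{|\lambda|\ge2^{-\mu}\}$ and $\{|\lambda|<2^{-\mu}\}$. Then $H_1$ has finite dimension and, for some $\eps>0$,
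\begin{equation}\label{Tn}
\|T^nw\|_H\le C\,2^{-n(\mu+\eps)}\|w\|_H\qquad\forall w\in H_2,\ n\ge0.
\end{equation}
For $w\in H_2$ we get $Aw=(T/4)^{-n}AT^nw\to0$, so $Aw=0$. As $AH=\cQ$ by Lemma~\ref{lem:loc}(i), we conclude that $AH_1=\cQ$.

The operator $T$ is invertible on $H_1$. Any $w\in H_1$ therefore extends to $K_\sigma$ by the formula $p(x)=(T^{-n}w)(2^{-n}x)$ for $|x|<2^n$. The spectral radius of $T^{-1}$ on $H_1$ is at most $2^\mu$, so $p\in\cP$.

Conversely, let $p\in\cP$ and $w_n=p(2^n\,\cdot)|_{U_1}$. Then $\|w_n\|_H=O(2^{n(\mu+\eps/2)})$ and $w_k=T^nw_{k+n}$. Letting $n\to\infty$ and using (\ref{Tn}), we see that $w_k$ has no component in $H_2$. So $w_k=T^{-k}w_0$, and $p$ is the extension of $w_0\in H_1$. Hence $\cP$ is isomorphic to $H_1$, and $A\cP=\cQ$.

Finally, if $Aw=0$, let $p$ be the extension of its component in $H_1$. Then $w-p\in H_2$, so $Ap=0$, and (\ref{decay}) follows from (\ref{Tn}).
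\end{pf}

For an integer $s$, set $\mu_\sigma(s)=s-1$ if $\sigma$ is an edge, and $\mu_\sigma(s)=s-\frac32$ if it is a vertex. Starting from $\cQ^{-1}_\sigma=\cQ^0_\sigma=\{0\}$, define for $s\ge1$
\begin{align*}
\cP^s_\sigma&=\{p\mbox{ of degree}\le\mu_\sigma(s):\ Ap\in\cQ_\sigma^{s-2}\mbox{ in }K_\sigma\},\\
\cQ^s_\sigma&=\cP^s_\sigma+\{\mbox{polynomials of degree}\le\mu_\sigma(s)\}.
\end{align*}
By induction, these spaces have finite dimension and increase with $s$. They are invariant under dilations and, for an edge, under translations along it. By Lemma~\ref{lem:cone}, equivalence of norms and scaling, we have for any adapted ball $B$ centred on $\sigma$:
\begin{equation}\label{lift}
\forall q\in\cQ^s_\sigma,\quad\exists p\in\cP_\sigma^{s+2}:\qquad Ap=q,\quad\|p\|_B\ls\ell_B^2\,[q]_B.
\end{equation}

\begin{remark}\label{rem:explicit}\rm
Elements of degree $m$ will use $\cP^{m+1}_\sigma$. These are the classical singular functions, found by separation of variables \cite{Da88,Gr92,CD00}. The proofs do not need their expressions, which we recall for $m=1$. Consider an edge of opening $\pi/\alpha$, with cylindrical coordinates $(r,\phi,z)$ and unit tangent $\bz$. Let $Y_k=r^{k\alpha}\sin(k\alpha\phi)$.
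\begin{itemize}
\item For (P), $\cP^2_\be$ is spanned by $Y_1$ if $\alpha<1$, and is zero otherwise.
\item For (M), it is spanned by $\bz\times x$, the $\nabla Y_k$ with $k\alpha\le2$ and, if $\alpha<1$, by $Y_1\bz$ and $z\nabla Y_1$.
\end{itemize}
At a vertex, for (P), $\cP^2_\bc$ is spanned by the functions $|x|^\nu\Phi(x/|x|)$ with $0<\nu\le\frac12$. Here $\Phi$ is a Dirichlet eigenfunction of the spherical section of $K_\bc$, with eigenvalue $\nu(\nu+1)$. For (M), the vertex functions derive from the Dirichlet and Neumann eigenfunctions of that section.
\end{remark}

\subsection{A shift theorem}
Let $s\ge-1$ be an integer and $s_+=\max(s,0)$. An {\em expansion of order $s$} is a family $q=(q_B)_{B\in\cB}$ of functions on $\Om\cap B$ such that
$$q_B-q_{B^+}\in\cQ^s_{\sigma(B)}\quad\mbox{on }\Om\cap B,$$
with the convention $q_{B^+}=0$ for a root. Its accuracy as a description of $g\in L^2(\Om)$ is measured by
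$$\cN_{s,\delta}(g,q)^2=\|g\|^2+\|g\|^2_{H^{s_+}(\Om_\delta)}
+\sum_{B\in\cB}\ell_B^{-2s}\Big([g-q_B]_B^2+\III g-q_B\III^2_{s_+,B,\delta}\Big).$$
We use the $L^{3/2}$ norm here because $\sum_B\|g\|_B^2$ may diverge for $g\in L^2(\Om)$.

\begin{lemma}\label{lem:data}
For $f\in H^{s_+}(\Om)$, there is an expansion $q$ of order $s$, made of polynomials, such that $\cN_{s,\delta}(f,q)\le C_\delta\|f\|_{H^{s_+}(\Om)}$ for all $\delta$.
\end{lemma}
\begin{pf}
As $\int_Br^{-3/2}\ls\ell_B^{3/2}$, H\"older's inequality gives $[g]_B\ls\|(r/\ell_B)^{1/4}g\|_B$. The right-hand side also bounds $\delta^{1/4}\|g\|_{B_\delta}$. A ball containing $x$ has $\ell_B>r(x)$, so $\sum_{B\ni x}(r(x)/\ell_B)^{1/2}\ls1$ by (F2). Hence
\begin{equation}\label{carl}
\sum_{B\in\cB}\left([g]_B^2+\|g\|_{B_\delta}^2\right)\le C_\delta\|g\|^2.
\end{equation}
This settles the case $s\le0$, with $q=0$.

Let $s\ge1$. We use the Deny--Lions lemma, the embedding $W^{s,3/2}\subset H^{s-1}$ and scaling. They provide a polynomial $q_B$, of degree $\le s-1$ on an edge ball and $\le s-2$ on a vertex ball, such that
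$$\sum_{i<s}\ell_B^{i-s}|f-q_B|_{H^i(\Om\cap B)}\ls
\begin{cases}[\nabla^sf]_B&\mbox{for an edge ball},\\ \ell_B^{-1}\|\nabla^{s-1}f\|_B&\mbox{for a vertex ball}.\end{cases}$$
The parent of a vertex ball is a vertex ball, so $q$ is an expansion of order $s$. The edge terms are square summable by (\ref{carl}), and so are the terms $\|\nabla^sf\|_{B_\delta}$ which correspond to $i=s$. Over the tree of $\bc$, Hardy's inequality gives
$$\sum_B\ell_B^{-2}\|\nabla^{s-1}f\|_B^2\ls\big\|\,|x-\bc|^{-1}\nabla^{s-1}f\big\|^2\ls\|f\|^2_{H^s(\Om)}.$$
\end{pf}

Measured in this way, the solution gains two full orders of regularity, as it does in a smooth domain.

\begin{theorem}\label{th:shift}
Let $s\ge-1$, $g\in L^2(\Om)$, $u=A^{-1}g$, and let $q$ be an expansion of order $s$. There is an expansion $p$ of order $s+2$, with $p_B-p_{B^+}\in\cP^{s+2}_{\sigma(B)}$ and $Ap_B=q_B$ in $B$, such that for all $\delta$
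\begin{equation}\label{shift}
\sum_{B\in\cB}\ell_B^{-2(s+2)}\|u-p_B\|_B^2+\cN_{s+2,\delta}(u,p)^2\le C_\delta\,\cN_{s,\delta/2}(g,q)^2.
\end{equation}
\end{theorem}
\begin{pf}
\textsc{Step 1: construction.} We treat the vertex trees first, then the edge trees. Let $\cT$ be a tree, with stratum $\sigma$ and top $B_0$. The function $p_{B_0^+}$ is already defined, and is zero if $B_0$ is a root. For $B\in\cT$, let $p_B$ minimise $\|u-p\|_B$ over the affine space
$$\left\{p\in p_{B_0^+}+\cP_\sigma^{s+2}:\ Ap=q_B\mbox{ in }B\right\}.$$
This space is not empty, by (\ref{lift}), because $q_B-q_{B_0^+}\in\cQ^s_\sigma$. Set
$$e_B=\|u-p_B\|_B,\qquad d_B=\ell_B^2\,[g-q_B]_B.$$
By definition, $\sum_B\ell_B^{-2(s+2)}d_B^2\le\cN_{s,\delta/2}(g,q)^2$. For a root, (\ref{lift}) gives $e_B\ls\|u\|+[q_B]_B\ls\|g\|+d_B$.

\smallbreak
\textsc{Step 2: comparison of two balls.} Let $B'\in\cT$, and let $B$ be an ancestor of $B'$ which lies in $\cT$ or equals $B_0^+$. Then $q_{B'}-q_B\in\cQ^s_\sigma$ on $B'$. By (\ref{lift}), there is $p''\in\cP^{s+2}_\sigma$ with $Ap''=q_{B'}-q_B$ and $\|p''\|_{B'}\ls d_B+d_{B'}$. For any $p'\in\cP_\sigma^{s+2}$ with $Ap'=0$, the function $p_B+p'+p''$ is a competitor on $B'$. Hence
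\begin{equation}\label{comp}
e_{B'}\le\|u-p_B-p'\|_{B'}+C(d_B+d_{B'}).
\end{equation}
The choice $p'=0$ gives
\begin{equation}\label{crude}
e_{B'}\le e_B+C(d_B+d_{B'}).
\end{equation}
Now suppose that $B\in\cT$ lies $n\ge1$ generations above $B'$. By Lemma~\ref{lem:loc}(i), we can write $u-p_B=y+w$ with $\|y\|_B\ls d_B$ and $Aw=0$ in $B$. The ball $B(x_{B'},\ell_B/2)$ is adapted and contained in $B$. In this ball we apply (\ref{decay}) to $w$, with $t=2^{1-n}$, and we insert the resulting $p'$ in (\ref{comp}). Since $\mu_\sigma(s+2)+\frac32=s+2+\frac12\dim\sigma$, we obtain
\begin{equation}\label{contr}
e_{B'}\le C\,2^{-n(s+2+\frac12\dim\sigma+\eps)}\,e_B+C(d_B+d_{B'}),
\end{equation}
with $C$ independent of $n$.

\smallbreak
\textsc{Step 3: summation.} Let $E_j$ and $F_j$ be the sums of $\ell_B^{-2(s+2)}e_B^2$ and of $\ell_B^{-2(s+2)}d_B^2$ over the $j$-th generation of $\cT$. Within $\cT$, a ball has $2^{n\dim\sigma}$ descendants $n$ generations below it. So (\ref{contr}) implies
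$$E_{j+n}\le C\,4^{-n\eps}E_j+C_n(F_j+F_{j+n}).$$
Fix $n$ such that $C4^{-n\eps}\le\frac12$. We sum over $j\le J$, absorb the first term on the right, bound $E_1,\dots,E_{n-1}$ by (\ref{crude}), and let $J\to\infty$. This yields
\begin{equation}\label{tree}
\sum_{j\ge0}E_j\ls E_0+\sum_{j\ge0}F_j,
\end{equation}
uniformly in $\cT$, because there are finitely many strata.

For the finitely many trees whose top is a root, $E_0$ was bounded in Step 1. These include the vertex trees. For any other tree, (\ref{crude}) bounds $e_{B_0}$ in terms of the vertex ball $B_0^+$. By (F1), this ball has a comparable radius and is used a bounded number of times. Summing (\ref{tree}) over all trees thus bounds the first term in (\ref{shift}).

The bound on the second term follows from $[u-p_B]_B\ls e_B$ and from Lemma~\ref{lem:loc}(iii) with $k=s_+$, applied to $A(u-p_B)=g-q_B$ and to $Au=g$.
\end{pf}

\subsection{The singular complement and the splitting}
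Fix $m\ge1$. If $B$ belongs to a tree of the edge $\be$ attached to the vertex $\bc$, set $\cP_B=\cP_\be^{m+1}+\cP_\bc^{m+1}$. Otherwise, set $\cP_B=\cP_{\sigma(B)}^{m+1}$. The {\em singular complement} is
\begin{equation}\label{SN}
S_N=\mathrm{span}\,\{\chi_B\,p:\ B\in\cB_N,\ p\in\cP_B\}\subset V,\qquad\dim S_N\ls N.
\end{equation}
It does not depend on $\kappa$, and it increases with $m$.

\begin{theorem}\label{th:split}
Let $\kappa\in\R$, let $u$ solve (\ref{pb}) with $f\in H^{m-1}(\Om)$, and set $M=\|f\|_{H^{m-1}(\Om)}+\|u\|$. For every $N\ge1/t_0$ there holds
\begin{equation}\label{split}
u=u_R+u_S+u_T,\qquad u_S\in S_N,\quad\|u_R\|_{H^{m+1}(\Om)}\ls M,\quad\|Du_T\|\ls N^{-m}M,
\end{equation}
where the three terms belong to $V$.
\end{theorem}
\begin{pf}
Say that a function $v$ is {\em of class $s$} if there is an expansion $q$ of order $s$ with $\cN_{s,\delta}(v,q)\le C_\delta M$ for all $\delta$. By Lemma~\ref{lem:data}, $g=f+\kappa u$ is of class $-1$ and of class $0$. Suppose that $g$ is of class $s\le m-3$. Then $u$ is of class $s+2$ by Theorem~\ref{th:shift}, and so is $f$ by Lemma~\ref{lem:data}. Hence $g$ is of class $s+2$. By induction, $g$ is of class $m-1$.

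We apply Theorem~\ref{th:shift} once more. With the notations of its proof, we obtain $p_B\in\cP_B$ such that
\begin{equation}\label{final}
\|u\|^2_{H^{m+1}(\Om_{\delta_0})}+\sum_{B\in\cB}\ell_B^{-2(m+1)}\left(e_B^2+d_B^2+\III u-p_B\III^2_{m+1,B,\delta_0}\right)\ls M^2.
\end{equation}
With all sums taken over $\cB_N$, define
$$u_S=\sum_B\chi_Bp_B,\qquad u_R=\chi_0u+\sum_{B\ \mathrm{not\ terminal}}\chi_B(u-p_B),\qquad u_T=\sum_{B\ \mathrm{terminal}}\chi_B(u-p_B).$$
If $B$ is not terminal, Lemma~\ref{lem:pu} gives
$$\|\chi_B(u-p_B)\|_{H^{m+1}(\Om)}\ls\ell_B^{-(m+1)}\III u-p_B\III_{m+1,B,\delta_0}.$$
If $B$ is terminal, Lemma~\ref{lem:loc}(ii) gives
$$\|D(\chi_B(u-p_B))\|\ls\ell_B^{-1}(e_B+d_B)\ls N^{-m}\,\ell_B^{-(m+1)}(e_B+d_B).$$
The supports have bounded overlap, so (\ref{split}) follows from (\ref{final}).
\end{pf}

\subsection{Curved edges and variable coefficients}
In this subsection only, $\Om\subset\R^3$ is a bounded Lipschitz domain, and $\Sigma\subset\pa\Om$ is a non-empty finite union of points and of bi-Lipschitz images of $[0,1]$. We take $V=H^1_0(\Om)$ and $D=\mathsf a^{1/2}\nabla$, where the matrix $\mathsf a(x)$ is symmetric, bounded and uniformly positive. Smoothness is required only away from $\Sigma$:
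\begin{itemize}
\item $|\nabla^i\mathsf a|\ls r^{-i}$ for $i\le m$;
\item for some $c>0$ and all $x\in\pa\Om\setminus\Sigma$, the set $\Om\cap B(x,c\,r(x))$, dilated to unit size, is the part of the ball lying above a graph with uniformly bounded $C^{m+1}$ norm.
\end{itemize}
This allows edges of variable opening and conical points, and includes the axisymmetric domains of \cite{II}. The singular functions will now be solutions of local problems.

\begin{theorem}\label{th:curved}
For every $N\ge1$ there is a space $S_N\subset V$, with $\dim S_N\ls N$, such that $u=A^{-1}f$ admits the splitting (\ref{split}) for every $f\in H^{m-1}(\Om)$.
\end{theorem}
\begin{pf}
The balls of generation $j\ge0$ now have radius $4^{-j}$, and their centres form a maximal $\frac12 4^{-j}$-separated subset of $\Sigma$. For $j\ge1$, choose as $B^+$ a ball of generation $j-1$ with $x_B\in\frac12\overline{B^+}$. Then $B\subset\frac34B^+$. Properties (F1)--(F3) hold with $t_0=1$, and hence so does Lemma~\ref{lem:pu}.

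Lemma~\ref{lem:loc} holds for these balls, with $k\le m-1$. Indeed, (\ref{sob}) follows by extension by zero, and (iii) by covering $B_\delta$ with balls of radius $\es\delta\ell_B$. Extend $f$ to $\R^3$. As $\int_Br^{-3/2}\ls\ell_B^{3/2}$, the argument for edge balls in Lemma~\ref{lem:data} applies on the full balls. It gives polynomials $q_B$ of degree $\le m-2$ with $\cN_{m-1,\delta}(f,q)\le C_\delta\|f\|_{H^{m-1}(\Om)}$. Let $y_B(q)$ denote the solution in Lemma~\ref{lem:loc}(i) with datum $q$.

Consider the restriction operator from $\{w:Aw=0\mbox{ in }B^+\}$ to $B$, both with the $L^2$ norm. By Lemma~\ref{lem:loc}(ii), it factors through $w\mapsto\chi w\in H^1_0(B^+)$, where $\chi=1$ on $\frac34B^+$. So its $k$-th singular value is $\ls k^{-1/3}$, uniformly in $B$. Given $\gamma\in(0,1)$, there is therefore a space $\mathcal H_B$ of solutions of $Ap'=0$ in $B$, of dimension $\ls\gamma^{-3}$, such that
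$$\min_{p'\in\mathcal H_B}\|w-p'\|_B\le\gamma\|w\|_{B^+}\qquad\mbox{whenever }Aw=0\mbox{ in }B^+.$$
Set $\mathcal H_B=\{0\}$ for a root, and $\cP_B=\mathcal H_B+y_B(\mathbb P_{m-2})$.

For a root, let $p_B=y_B(q_B)$. Otherwise, let $p'\in\mathcal H_B$ be the best approximation of $w=u-p_{B^+}-y_{B^+}(f-q_{B^+})$, and set
$$p_B=p_{B^+}+p'+y_B(q_B-q_{B^+}).$$
Then $Ap_B=q_B$ in $B$. With $e_B$ and $d_B$ as before, $e_B\le\gamma e_{B^+}+C(d_B+d_{B^+})$. The number of children is bounded, so a fixed small $\gamma$ gives $E_{j+1}\le\frac12E_j+C(F_j+F_{j+1})$, where $s=m-1$. Summation and Lemma~\ref{lem:loc}(iii) give (\ref{final}). The terms $u_R$ and $u_T$ are then defined and bounded as in Theorem~\ref{th:split}.

Finally, let $\widehat\chi_B\in C_c^\infty(B)$ be the sum of the $\chi_{B'}$ over $B$ and its descendants in $\cB_N$. Then
$$u_S=\sum_{B\in\cB_N}\chi_Bp_B=\sum_{B\in\cB_N}\widehat\chi_B\,(p_B-p_{B^+}).$$
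So we may take $S_N=\sum_{B\in\cB_N}\widehat\chi_B\cP_B$.
\end{pf}

\section{Discrete formulation, SCM}
We return to problems (P) and (M) in a polyhedron. Consider a shape-regular conforming tetrahedral mesh of size $h$. Let $V_h$ be the space of the {\em continuous} piecewise $\mathbb P_m$ functions, or vector fields, which belong to $V$. Set $X=V_h+S_N$, with $S_N$ given by (\ref{SN}). The SCM reads: {\em Find $u_X\in X$ such that}
\begin{equation}\label{scm}
(Du_X,Dv)-\kappa\,(u_X,v)=(f,v)\qquad\forall v\in X.
\end{equation}
On a quasi-uniform mesh with $N\es1/h$, this adds $O(h^{-1})$ unknowns to the $O(h^{-3})$ nodal ones. Each element meets the supports of a bounded number of the $\chi_B$, so the matrix still has $O(h^{-3})$ non-zero entries.

\subsection{Error estimates}
\begin{theorem}\label{th:scm}
Let $m\ge1$ and assume that $\kappa$ is not an eigenvalue of $A$. If $\kappa\le0$, or if $h+N^{-1}$ is small enough, then (\ref{scm}) has a unique solution, and
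\begin{align*}
\|D(u-u_X)\|&\ls(h^m+N^{-m})\,\|f\|_{H^{m-1}(\Om)},\\
\|u-u_X\|&\ls(h^{m+1}+N^{-m-1})\,\|f\|_{H^{m-1}(\Om)}.
\end{align*}
Moreover, the $k$-th eigenvalue $\lambda_k$ of $A$ and its Galerkin approximation $\lambda_k^X$ satisfy $0\le\lambda_k^X-\lambda_k\le C_k(h^{2m}+N^{-2m})$ for $h+N^{-1}$ small enough.
\end{theorem}
\begin{pf}
The Lagrange interpolant $\Pi_hu_R$ is well defined, as $m+1\ge2$. It belongs to $V_h$, because each boundary triangle lies in a plane face. By Theorem~\ref{th:split},
\begin{equation}\label{best}
\inf_{v\in X}\|D(u-v)\|\le\|D(u_R-\Pi_hu_R)\|+\|Du_T\|\ls(h^m+N^{-m})\,M.
\end{equation}
As $\kappa$ is not an eigenvalue, $M\ls\|f\|_{H^{m-1}(\Om)}$.

The space $X$ contains the one built for $m=1$. So (\ref{best}) holds with exponent $1$ for all data in $L^2(\Om)$. By duality, any solution of (\ref{scm}) satisfies $\|u-u_X\|\ls(h+N^{-1})\|D(u-u_X)\|$. Galerkin orthogonality gives, for $v\in X$,
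$$\|D(u-u_X)\|^2-\kappa\|u-u_X\|^2\ls\|D(u-u_X)\|\,\|D(u-v)\|.$$
The second term on the left is either non-negative or can be absorbed, as in Schatz \cite{Sc74}. This proves uniqueness, hence existence, and both estimates.

Estimate (\ref{best}) also applies to eigenfunctions, with $\kappa=\lambda_k$ and $f=0$. For a conforming Galerkin method, the eigenvalue error is bounded by a constant times the square of the best approximation error on the eigenspace \cite{BO91}. This gives the last claim.
\end{pf}

\subsection{Large time steps}
Explicit schemes for $\pa_t^2u+Au=f$ can use time steps of order $h$ if the discrete space satisfies $\|Dv\|\ls h^{-1}\|v\|$. We now secure this inequality. In this subsection $m=1$, the mesh is quasi-uniform and $N\es1/h$. The next lemma uses the bubble and averaging techniques of {\em a posteriori} error analysis \cite{Ve13}.

\begin{lemma}\label{lem:cacc}
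For all $u$ in the domain of $A$ and all $v_h\in V_h$,
$$\|D(u-v_h)\|\ls h^{-1}\|u-v_h\|+h\|Au\|.$$
\end{lemma}
\begin{pf}
Let $w=u-v_h$, and call $\Lambda$ the right-hand side. On an interior face $F$ of the mesh, let $j_F$ be the jump of $\pa_nv_h$. It is constant, and it bounds the jump of $Dv_h$. On a boundary face, let $j_F=0$ for (P) and $j_F=(\dv v_h)\,n$ for (M).

Let $\zeta_F$ be a scaled radial bump function centred at the barycentre of $F$. Its support is a ball $b_F$ of radius $\es h$ which meets no other face. The function $\varphi=\zeta_Fj_F$ is in the domain of $A$; on a boundary face, this is because $\varphi\times n=0$ and $\dv\varphi=0$ there. Integrating by parts on each element, we find
$$h^2|j_F|^2\es|(Dv_h,D\varphi)|=|(Au,\varphi)-(w,A\varphi)|\ls h^{3/2}|j_F|\left(\|Au\|_{b_F}+h^{-2}\|w\|_{b_F}\right).$$
Hence $\sum_Fh^3|j_F|^2\ls\Lambda^2$.

Let $\Theta$ be the continuous piecewise linear field whose nodal values are the averages of the neighbouring values of $Dv_h$. For (M), its component corresponding to the divergence is set to zero at the boundary nodes. Then
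$$\|Dv_h-\Theta\|^2+h^2\|\nabla\Theta\|^2\ls\sum_Fh^3|j_F|^2\ls\Lambda^2.$$
Integration by parts produces no boundary term, so $|(\Theta,Dw)|\ls\|\nabla\Theta\|\,\|w\|\ls\Lambda^2$. We conclude from
$$\|Dw\|^2=(Au,w)-(Dv_h-\Theta,Dw)-(\Theta,Dw)\ls\Lambda^2+\Lambda\|Dw\|.$$
\end{pf}

Let $G_Xf$ be the solution of (\ref{scm}) with $\kappa=0$, and $Q_h$ the $L^2$ projection onto $V_h$. The operator $\mathsf E=(I-Q_h)G_X$ on $L^2(\Om)$ has rank at most $\dim S_N$. Let $Z$ be the span of its right singular vectors with singular value larger than $h^2$, and set
$$X^\flat=V_h+\mathsf EZ.$$
As $V_h\subset X^\flat\subset X$, this space is the sum of $V_h$ and of a subspace of $S_N$.

\begin{theorem}\label{th:cfl}
There holds $\|Dv\|\ls h^{-1}\|v\|$ for all $v\in X^\flat$, and $\inf_{v\in X^\flat}\|D(u-v)\|\ls h\|Au\|$ for all $u$ in the domain of $A$.
\end{theorem}
\begin{pf}
Apply Lemma~\ref{lem:cacc} to $A^{-1}f$ and $v_h=Q_hG_Xf$. With Theorem~\ref{th:scm}, this gives
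\begin{equation}\label{Ef}
\|D\mathsf Ef\|\ls h^{-1}\|\mathsf Ef\|+h\|f\|\qquad\forall f\in L^2(\Om).
\end{equation}
If $f\in Z$, then $\|f\|\le h^{-2}\|\mathsf Ef\|$, so $\|D\mathsf Ef\|\ls h^{-1}\|\mathsf Ef\|$. The inverse inequality thus holds in $\mathsf EZ$ and in $V_h$. These spaces are orthogonal in $L^2$, so it holds in their sum.

Next, write $f=Au=f_1+f_2$ with $f_1\in Z$ and $f_2\perp Z$. Then $\|\mathsf Ef_2\|\le h^2\|f\|$, and (\ref{Ef}) gives $\|D\mathsf Ef_2\|\ls h\|f\|$. So the function $v=G_Xf-\mathsf Ef_2=Q_hG_Xf+\mathsf Ef_1$ lies in $X^\flat$ and satisfies $\|D(u-v)\|\ls h\|f\|$.
\end{pf}

\section{Minimal size of a singular complement}
We now show that no other choice of singular functions can be asymptotically more economical. Distances are measured in the norm $\|D\cdot\|$.

\begin{theorem}\label{th:lower}
Assume that $\Om$ has an edge of opening $\pi/\alpha>\pi$, and let $m\ge1$. There is $c>0$ such that the following holds for every $N\ge1$ and every subspace $S\subset V$ of dimension at most $N$.
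\begin{itemize}
\item[(P)] If the mesh is quasi-uniform and $Nh\le c$, there is $f$ with $\|f\|_{H^{m-1}(\Om)}=1$ and
$$\dist(A^{-1}f,\ V_h+S)\ge c\,h^m\,(Nh)^{\alpha-m}.$$
\item[(M)] There is $f$ with $\dv f=0$, $\|f\|_{H^{m-1}(\Om)}=1$ and
$$\dist\big(A^{-1}f,\ (V\cap H^1(\Om)^3)+S\big)\ge c\,N^{-m}.$$
\end{itemize}
In both cases, an error bound $Ch^m\|f\|_{H^{m-1}(\Om)}$ in $V_h+S$ requires $N\gs1/h$.
\end{theorem}
For (M), the term $N^{-m}$ in Theorem~\ref{th:scm} is therefore sharp on every mesh, however refined.

\medbreak
\begin{pf}
\textsc{Step 1: a localised singular solution.} We use the notations of Remark~\ref{rem:explicit}. Let $\zeta\in C_c^\infty(-\frac12,\frac12)$ be equal to $1$ on $[-\frac14,\frac14]$, and $b(z)=z\,\zeta(z)$. In the wedge, set
$$\Psi=\zeta(r)\sum_{i=0}^m\gamma_i\,b^{(2i)}(z)\,r^{2i}\,Y_1,\qquad\gamma_0=1,\quad\gamma_i=-\frac{\gamma_{i-1}}{4i(i+\alpha)}.$$
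For $r<\frac14$ the Laplacian telescopes to $\Delta\Psi=\gamma_mb^{(2m+2)}(z)\,r^{2m}Y_1$. So $\Delta\Psi$ belongs to $H^{m+1}$, and it vanishes on the faces. Define
$$\psi=\pa_z\Psi\quad\mbox{for (P)},\qquad\psi=\nabla\pa_z\Psi-(\Delta\Psi)\,\bz\quad\mbox{for (M)}.$$
In case (M), $\psi$ has zero tangential trace, $\dv\psi=0$, and $A\psi=-\curl\curl((\Delta\Psi)\bz)$ is divergence-free. In both cases $\psi$ is supported in $U_1$ and $A\psi\in H^{m-1}$. On $U_{1/4}$, it equals $Y_1$ for (P) and $\nabla Y_1$ for (M).

Fix an adapted ball $B_*$ centred on the edge. Take $\ell\es1/N$ and points $x_0,\dots,x_N$ on the edge, with spacing $4\ell$, such that all the balls $B(x_i,4\ell)$ lie in $\frac12B_*$. For $a\in\R^{N+1}$, set
$$u_a=\ell^{m-1/2}\sum_{i=0}^Na_i\,\psi\Big(\frac{x-x_i}\ell\Big).$$
The supports are disjoint, so $\|Au_a\|_{H^{m-1}(\Om)}\ls|a|$. Let $W=V_h$ for (P) and $W=V\cap H^1(\Om)^3$ for (M). The latter space is closed in $V$, because $\|Dv\|=\|\nabla v\|$ on it \cite{CD99}. We claim that
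\begin{equation}\label{claim}
\dist(u_a,W)\gs|a|\,h^\alpha\ell^{m-\alpha}\quad\mbox{for (P)},\qquad\dist(u_a,W)\gs|a|\,\ell^m\quad\mbox{for (M)}.
\end{equation}

\smallbreak
\textsc{Step 2: the claim for (P).} If $Nh$ is small, $B(x_i,\ell/4)$ contains $\gs\ell/h$ tetrahedra which touch the edge. Each of them contains a ball of radius $\es h$, at distance $\es h$ from the edge and $\gs h$ from the faces. The function $Y_1$ is not a polynomial on any open set. By scaling and compactness, its squared $H^1$ semi-norm distance to $\mathbb P_m$ on such a ball is $\gs h^{2\alpha+1}$. As $u_a=a_i\ell^{m-1/2-\alpha}Y_1$ there, summation gives (\ref{claim}).

\smallbreak
\textsc{Step 3: the claim for (M).} We first show that
\begin{equation}\label{dz}
\|\pa_zv\|\le\|Dv\|\qquad\mbox{for all $v\in V$ with compact support in }B_*.
\end{equation}
After mollification in $z$, we may assume that $\pa_zv\in V$. The identity $\pa_zv=\nabla v_z-\bz\times\curl v$, applied to the extension of $v$ by zero, shows that $v_z\in H^1_0(\Om)$. Hence $(\pa_zv,\nabla v_z)=(\dv v,\pa_zv_z)$, and
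$$\|\pa_zv\|^2=\big(\pa_zv,\ (\dv v)\,\bz-\bz\times\curl v\big)\le\|\pa_zv\|\,\|Dv\|.$$

Let $\eta\in C_c^\infty(U_{1/4})$ be equal to $1$ near the origin, and $\eta_i=\eta((x-x_i)/\ell)$. The field $\eta\nabla Y_1$, scaled to $B_*$, lies in $V$. It is not in $H^1$, as $\alpha<1$, so its distance to the closed space $W$ is positive. By scaling,
\begin{equation}\label{gap}
\|D(\eta_iu_a-w')\|\gs|a_i|\,\ell^m\qquad\mbox{for all $w'\in W$ supported in }B(x_i,\ell/4).
\end{equation}
Now let $w\in W$ and $v=\eta_{B_*}(u_a-w)$, with the cut-off function of \S\ref{sec:balls}. Write $\tau v(x)=v(x+2\ell\bz)$. As $\tau u_a=0$ on the support of $\eta_i$, we have
$$\eta_i(v-\tau v)=\eta_iu_a-\eta_i(w-\tau w).$$
We apply (\ref{gap}), and write $v-\tau v$ as an integral of $\pa_zv$ over a length $2\ell$. This gives
$$a_i^2\,\ell^{2m}\ls\|D(\eta_i(v-\tau v))\|^2\ls\|Dv\|^2_{B(x_i,4\ell)}+\|\pa_zv\|^2_{B(x_i,4\ell)}.$$
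Summing over $i$ and using (\ref{dz}), we get $|a|\,\ell^m\ls\|Dv\|\ls\|D(u_a-w)\|$.

\smallbreak
\textsc{Step 4: conclusion.} Let $\Pi$ be the orthogonal projection in $V$ onto $W^\perp$. As $\dim\Pi S\le N$, there is $a\ne0$ such that $\Pi u_a$ is orthogonal to $\Pi S$. Then $\dist(u_a,W+S)=\dist(u_a,W)$. The theorem follows from (\ref{claim}), with $f=Au_a/\|Au_a\|_{H^{m-1}(\Om)}$.
\end{pf}

\section{Conclusion}
The SCM does not depend on any symmetry of the domain. In a Lipschitz polyhedron with a reentrant edge, a number of singular functions of order $h^{-1}$ is necessary and sufficient for continuous elements of any degree to reach their optimal order on a quasi-uniform mesh. This holds for the Poisson and Maxwell problems, with the same assumption on the data as in a smooth domain.

\medbreak

Our analysis concerns the exact Galerkin method. The edge functions have closed forms. The vertex functions come from problems on spherical polygons, which depend only on the geometry. We have not studied the effect of approximating them, nor that of numerical quadrature, nor the conditioning of the generating family in (\ref{SN}). Two theoretical questions also remain open: Theorem~\ref{th:cfl} for $m\ge2$, and Maxwell's equations in curved domains.

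\begin{thebibliography}{99}\footnotesize
\bibitem{ABDG98} C. Amrouche, C. Bernardi, M. Dauge, V. Girault, Vector potentials in three-dimensional non-smooth domains, {\em Math. Methods Appl. Sci.} 21 (1998).
\bibitem{ALW14} T. Apel, A. L. Lombardi, M. Winkler, Anisotropic mesh refinement in polyhedral domains: error estimates with data in $L^2(\Omega)$, {\em ESAIM M2AN} 48 (2014).
\bibitem{AN98} T. Apel, S. Nicaise, The finite element method with anisotropic mesh grading for elliptic problems in domains with corners and edges, {\em Math. Methods Appl. Sci.} 21 (1998).
\bibitem{ACS00} F. Assous, P. Ciarlet Jr, J. Segr\'e, Numerical solution to the time-dependent Maxwell equations in two-dimensional singular domains: the Singular Complement Method, {\em J. Comput. Phys.} 161 (2000).
\bibitem{ACS98} F. Assous, P. Ciarlet Jr, E. Sonnendr\"ucker, Resolution of the Maxwell equations in a domain with reentrant corners, {\em M2AN} 32 (1998).
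\bibitem{AR23} F. Assous, I. Raichik, A numerical method for 3D time-dependent Maxwell's equations in axisymmetric singular domains with arbitrary data, {\em Math. Model. Anal.} 28 (2023).
\bibitem{BL11} I. Babu\v ska, R. Lipton, Optimal local approximation spaces for generalized finite element methods with application to multiscale problems, {\em Multiscale Model. Simul.} 9 (2011).
\bibitem{BO91} I. Babu\v ska, J. Osborn, Eigenvalue problems, in {\em Handbook of Numerical Analysis}, Vol. II, North-Holland, 1991.
\bibitem{BNZ07} C. B\u acu\c t\u a, V. Nistor, L. Zikatanov, Improving the rate of convergence of high-order finite elements on polyhedra II, {\em Numer. Funct. Anal. Optim.} 28 (2007).
\bibitem{BW86} A. E. Beagles, J. R. Whiteman, Finite element treatment of boundary singularities by augmentation with non-exact singular functions, {\em Numer. Methods Partial Differential Equations} 2 (1986).
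\bibitem{BGGN} D. Boffi, S. Gong, J. Guzm\'an, M. Neilan, Convergence of Lagrange finite element methods for Maxwell eigenvalue problem in 3D, arXiv:2204.10876.
\bibitem{BG11} A. Bonito, J.-L. Guermond, Approximation of the eigenvalue problem for the time harmonic Maxwell system by continuous Lagrange finite elements, {\em Math. Comp.} 80 (2011).
\bibitem{Ca65} S. Campanato, Equazioni ellittiche del II ordine e spazi $\mathcal L^{(2,\lambda)}$, {\em Ann. Mat. Pura Appl.} 69 (1965).
\bibitem{CGZ04} P. Ciarlet Jr, E. Garcia, J. Zou, Solving Maxwell equations in 3D prismatic domains, {\em C. R. Acad. Sci. Paris, Ser. I} 339 (2004).
\bibitem{I} P. Ciarlet Jr, B. Jung, S. Kaddouri, S. Labrunie, J. Zou, The Fourier Singular Complement Method for the Poisson problem. Part I: prismatic domains, {\em Numer. Math.} 101 (2005).
\bibitem{II} P. Ciarlet Jr, B. Jung, S. Kaddouri, S. Labrunie, J. Zou, The Fourier Singular Complement Method for the Poisson problem. Part II: axisymmetric domains, {\em Numer. Math.} 102 (2006).
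\bibitem{CL11} P. Ciarlet Jr, S. Labrunie, Numerical solution of Maxwell's equations in axisymmetric domains with the Fourier Singular Complement Method, {\em Differ. Equ. Appl.} 3 (2011).
\bibitem{Co90} M. Costabel, A remark on the regularity of solutions of Maxwell's equations on Lipschitz domains, {\em Math. Methods Appl. Sci.} 12 (1990).
\bibitem{CD99} M. Costabel, M. Dauge, Maxwell and Lam\'e eigenvalues on polyhedra, {\em Math. Methods Appl. Sci.} 22 (1999).
\bibitem{CD00} M. Costabel, M. Dauge, Singularities of electromagnetic fields in polyhedral domains, {\em Arch. Ration. Mech. Anal.} 151 (2000).
\bibitem{CD02} M. Costabel, M. Dauge, Weighted regularization of Maxwell equations in polyhedral domains, {\em Numer. Math.} 93 (2002).
\bibitem{Da88} M. Dauge, {\em Elliptic Boundary Value Problems on Corner Domains}, Lecture Notes in Math. 1341, Springer, 1988.
\bibitem{Do85} J. R. Dorronsoro, A characterization of potential spaces, {\em Proc. Amer. Math. Soc.} 95 (1985).
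\bibitem{EL26} N. Edelen, C. Li, Sharp Neumann eigenvalue estimates and $C^2$ elliptic regularity in non-obtuse polyhedral domains, arXiv:2608.17194.
\bibitem{Gr92} P. Grisvard, {\em Singularities in Boundary Value Problems}, Masson, 1992.
\bibitem{Ko67} V. A. Kondrat'ev, Boundary value problems for elliptic equations in domains with conical or angular points, {\em Trans. Moscow Math. Soc.} 16 (1967).
\bibitem{LLX25} F. Liao, H. Liu, H. Xie, Continuous finite element method for Maxwell eigenvalue problems with regular decomposition technique, arXiv:2512.15314.
\bibitem{LN99} J. M.-S. Lubuma, S. Nicaise, Finite element method for elliptic problems with edge singularities, {\em J. Comput. Appl. Math.} 106 (1999).
\bibitem{MB96} J. M. Melenk, I. Babu\v ska, The partition of unity finite element method: basic theory and applications, {\em Comput. Methods Appl. Mech. Engrg.} 139 (1996).
\bibitem{PS17} D. Peterseim, M. Schedensack, Relaxing the CFL condition for the wave equation on adaptive meshes, {\em J. Sci. Comput.} 72 (2017).
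\bibitem{Sc74} A. H. Schatz, An observation concerning Ritz--Galerkin methods with indefinite bilinear forms, {\em Math. Comp.} 28 (1974).
\bibitem{Ve13} R. Verf\"urth, {\em A Posteriori Error Estimation Techniques for Finite Element Methods}, Oxford University Press, 2013.
\end{thebibliography}

\end{document}
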